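\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\ShSYT}{\mathrm{ShSYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\de}{\delta}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\ytableausetup{smalltableaux,centertableaux}

\title{Staircase minus rectangle: a short bijective proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamaker, Morales, Pak, Serrano and Williams found a descent-reversing
bijection from standard Young tableaux of staircase minus rectangle shape
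to marked shifted standard tableaux of a single shape, explaining an
identity of DeWitt. We prove their theorem from the definitions. Every
step of the insertion moves one letter past letters that commute with it,
and a pigeonhole argument leaves only one possible insertion tableau.
No Knuth equivalence, jeu de taquin or mixed insertion is needed.
The semistandard identity and the random sampling algorithm follow.
\end{abstract}

\maketitle

\section{Introduction}

A bijection can be much easier to run than to justify. This happens often
with Young tableaux, where an algorithm of a few lines may owe its
correctness to several other algorithms and to the dualities among them.
One then wonders how much of that theory the original coincidence really
needs. For the coincidence studied here, very little is needed.

\subsection*{The results}
Fix integers $a,b\ge 0$ and $k>a+b$. Write $\de_k=(k-1,\dots,2,1)$ for the
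\emph{staircase}, and $\vr_k$ for the shifted diagram with the same row
lengths. Remove from $\vr_k$ the \emph{shifted trapezoid}
\[
\tau=(a+b-1,\,a+b-3,\,\dots,\,|a-b|+1),
\]
which has $\min(a,b)$ rows. The reflection $(i,j)\mapsto(k-j,k-i)$ turns
what is left into a shifted diagram $\eta=\eta(k,a,b)$ with
$n=\binom k2-ab$ cells.

\begin{theorem}[{Hamaker--Morales--Pak--Serrano--Williams \cite{HMPSW}}]
\label{t:main}
There is an explicit bijection
\[
\vp:\ \SYT\bigl(\de_k/(b^a)\bigr)\ \longrightarrow\ \ShSYT'(\eta)
\]
onto the marked shifted standard tableaux of shape $\eta$, such that
$\Des(\vp(T))=\{n-t: t\in\Des(T)\}$. In particular,
\begin{equation}\label{e:count}
\bigl|\SYT\bigl(\de_k/(b^a)\bigr)\bigr|=2^N\,\bigl|\ShSYT(\eta)\bigr|,
\end{equation}
where $N=n-k+1+\min(a,b)$ is the number of off-diagonal cells
of~$\eta$.\footnote{For $a\le b$, the exponent printed in
\cite[Thm~1.2]{HMPSW} is smaller by one. The case $(k,a,b)=(4,1,2)$, where
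$\eta=(3,1)$ and $8=2^2\cdot2$, confirms the value given here. All our
references to that paper are to its arXiv version.}
\end{theorem}

The equality \eqref{e:count} is due to DeWitt~\cite{DeW}. The proof
in~\cite{HMPSW} first settles the full staircase by means of shifted Knuth
classes. It then builds two injections. One comes from completing a
tableau to a staircase and tracking the reverse insertion of the added
cells. The other comes from RSK, mixed insertion and jeu de taquin.

We keep the map $\vp$ and replace the proof. We check directly that
insertion is reversible on the words that encode our tableaux. We then show,
by counting small letters, that all these words have the same insertion
tableau: \emph{its $r$-th row records the diagonals of the $r$-th cells of
the columns of $\de_k/(b^a)$}. Injectivity and surjectivity come together,
and the proof of Theorem~\ref{t:main} quotes no earlier result.

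The inverse map is equally explicit, which gives the following application.

\begin{theorem}[{\cite[Thm~1.3]{HMPSW}}]\label{t:random}
A uniformly random element of $\SYT(\de_k/(b^a))$ can be generated with
$O(k^3)$ operations on integers of $O(\log k)$ bits.
\end{theorem}

\subsection*{Algebraic interpretation}
Because $\vp$ controls descents, it lifts to semistandard tableaux and
identifies a skew Schur function with a Schur $P$-function.

\begin{theorem}[{DeWitt \cite[Thm~V.3]{DeW}}]\label{t:sym}
We have \ $s_{\de_k/(b^a)}=P_\eta=P_{\vr_k/\tau}$.
\end{theorem}

\subsection*{Paper structure}
Section~\ref{s:words} encodes tableaux as words and proves what we need
about insertion. The rectangle enters in Section~\ref{s:main}, where the
three theorems are proved. Section~\ref{s:final} contains final remarks,
including the origins of the ideas we use.

\section{Tableaux, alternating words and insertion}\label{s:words}

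\subsection{Young tableaux and descents}\label{ss:des}
The cell $(i,j)$, where $i,j\ge1$, lies in row $i$ from the top and column
$j$ from the left. Its \emph{mirror image} is $(j,i)$. We identify
partitions with their diagrams, so $\de_k=\{(i,j):i+j\le k\}$ and
$\vr_k=\{(i,j): i\le j<k\}$. Write $x_+=\max(x,0)$.

A \emph{standard tableau} fills a diagram of $n$ cells with $1,\dots,n$,
increasing along rows and columns. We write $\SYT(D)$ for the standard
tableaux of a skew diagram $D$, and $\ShSYT(\nu)$ for those of a shifted
diagram~$\nu$. An element of $\ShSYT'(\nu)$ is an element of $\ShSYT(\nu)$
with any subset of its off-diagonal entries \emph{marked} by a prime.

A word $w$ has a \emph{descent} at $t$ if $w_t>w_{t+1}$. A tableau
$T\in\SYT(D)$ has one if $t+1$ is in a lower row than~$t$. A tableau
$Q\in\ShSYT'(\nu)$ has one in three cases: $t$ and $t+1$ are unmarked and
$t+1$ is in a lower row; both are marked and $t+1$ is in a later column;
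or only $t+1$ is marked. Descent sets are denoted by $\Des$.

These three cases can be merged. Define the \emph{place} $(r_t,c_t)$ of $t$
in $Q$ to be its cell if $t$ is unmarked, and the mirror image of its cell
if $t$ is marked. Then
\begin{equation}\label{e:des}
t\in\Des(Q)\quad\Longleftrightarrow\quad r_t<r_{t+1}.
\end{equation}
This is the definition if both or neither of $t,t+1$ are marked. Otherwise,
suppose $1,\dots,t$ occupy $d$ diagonal cells. Then $r_t\le d<r_{t+1}$ if
only $t+1$ is marked, and $r_{t+1}\le d+1\le r_t$ if only $t$ is marked.

\subsection{Alternating words}
Call a word in the integers \emph{alternating} if, for every $x$, the
letters $x$ and $x+1$ alternate in it, starting with the odd one. Prefixes
of alternating words are alternating. We use two further properties of
such a word.
\begin{enumerate}
\item[(W1)] It has no factor $yy$ or $yzy$, since both $y-1$ and $y+1$ must
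occur between two copies of~$y$.
\item[(W2)] Its first two letters do not differ by $1$, since an even letter
$y$ must be preceded by both $y-1$ and $y+1$.
\end{enumerate}
Two letters \emph{commute} if they differ by at least~$2$. Two words are
\emph{equivalent}, written $v\sim w$, if they are related by swaps of
adjacent commuting letters. Equivalence preserves being alternating.

Let $D=\de_k/\mu$ have $n$ cells, where $\mu\subseteq\de_k$ is arbitrary.
Give the cell $(i,j)$ the \emph{letter} $k-1+i-j\ge1$. For $T\in\SYT(D)$,
let $w(T)$ list the letters of the cells containing $n,n-1,\dots,1$, in
this order.

\begin{lemma}\label{l:words}
The map $T\mapsto w(T)$ is a bijection from $\SYT(D)$ onto the alternating
words with the same multiset of letters as~$D$. Moreover,
$\Des(w(T))=\{n-t:t\in\Des(T)\}$.
\end{lemma}

\begin{proof}
The cells of $D$ with letter $x$ or $x+1$, if there are any, form a zigzag
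path along which the two letters alternate. Its southeast end has $i+j=k$,
so it carries the odd letter $2i-1$. The entries of $T$ decrease along the
path from that end. Hence $w(T)$ is alternating.

Conversely, let $w$ be alternating with the given letters. If $w_t$ is the
$m$-th occurrence of $x$, we are forced to put $n+1-t$ in the $m$-th cell
with letter $x$, counted from the southeast. Since $w$ is alternating, this
filling decreases along every zigzag. Any two adjacent cells lie on a
common zigzag, so the filling is standard.

Finally, if $t\in\Des(T)$, then $t+1$ is strictly below and weakly left of
$t$, and its cell has the larger letter. Otherwise $t+1$ is weakly above
and strictly right of $t$, and its cell has the smaller letter.
\end{proof}

\subsection{Insertion into symmetric arrays}\label{ss:ins}
An \emph{array} is a symmetric matrix $A=(A(i,j))_{i,j\ge1}$ over
$\mathbb Z\cup\{\infty\}$, with finitely many finite entries, such that
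$A(i,j)<A(i,j+1)$ unless both are~$\infty$. Its \emph{upper half} consists
of the cells with $i\le j$, and its \emph{lower half} of those with
$i\ge j$. The finite entries of the upper half form a shifted tableau,
whose shape we denote by $\sh(A)$.

Whenever we write a value in a cell, we also write it in the mirror image.
No cell is adjacent to its mirror image, so the result is an array as soon
as the new value compares correctly with the neighbors of the cell.

\medskip
\noindent\textbf{Insertion of a letter $y_1$.}
For $r=1,2,\dots$, let $y_{r+1}$ be the first entry of row $r$ that exceeds
$y_r$, and write $y_r$ in its cell. Stop when $y_{r+1}=\infty$.

\smallskip
\noindent\textbf{Insertion of a word $w$.}
Insert $w_1,w_2,\dots$ in turn into the array with no finite entries, and
call the result $A(w)$. Let $Q(w)$ be the marked shifted tableau in which
the place of $t$ is the cell where the insertion of $w_t$ stops.

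\medskip
This is Worley--Sagan insertion \cite{Sag2,Wor}, written so that its column
phase is the passage through the lower half.

\begin{proposition}\label{p:ins}
The map $w\mapsto(A(w),Q(w))$ is a bijection from alternating words onto
pairs $(A,Q)$, where $A$ is an array whose upper word $\up(A)$ is
alternating and $Q\in\ShSYT'(\sh(A))$. Moreover, $\up(A(w))\sim w$ and
$\Des(Q(w))=\Des(w)$.
\end{proposition}

Here the \emph{upper word} reads the upper half by rows, from left to right,
starting with the bottom row. The \emph{lower word} is obtained by reading
the lower half in the same way and reversing the result. By symmetry, it
reads the shifted tableau by columns, from bottom to top, starting with the
leftmost column. The symbol $\infty$ is omitted from all words.

To prove the proposition, we attach words to the intermediate states as
well. A \emph{bump} is a triple $(A,(r,c),y)$, where $A$ is an array,
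$x:=A(r,c)<y\le\infty$, and writing $y$ at $(r,c)$ gives another array
$A^-$. It represents the moment when $x$ has just displaced~$y$. A bump has
an upper word if $r\le c$, and a lower word if $r\ge c$. They are read from
$A$ as above, except that the cell $(r,c)$ contributes $yx$ (before any
reversal). A bump is \emph{good} if it has an alternating word. The next
lemma shows that on the diagonal it does not matter which word we use.

\begin{lemma}\label{l:diag}
The two words of an array are equivalent. So are the two words of a good
bump $(A,(r,r),y)$.
\end{lemma}

\begin{proof}
The row and column readings of a shifted tableau disagree only on pairs of
cells $(i,j)$, $(i',j')$ with $i<i'$ and $j<j'$. The entries of such cells
commute, because the entry at $(i,j')$ lies strictly between them. This
proves the first claim, and the second when $y=\infty$.

For finite $y$, apply the same remark to both $A$ and $A^-$. It shows that
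if the upper word of the bump is $U\,yx\,V$, then its lower word is
equivalent to $U\,xy\,V$. It also shows that the letters of $U$, which come
from rows below row $r$, commute with $x$ and~$y$. Thus $yx\,UV$ or
$xy\,UV$ is alternating, and $x$ commutes with $y$ by~(W2).
\end{proof}

For an array $A$, an integer $y$ and $r\ge1$, consider the conditions
\begin{equation}\label{e:step}
\begin{aligned}
x&=A(r,c) &&\text{is the last entry of row $r$ that is less than $y$,}\\
z&=A(r+1,c') &&\text{is the first entry of row $r+1$ that is greater than $y$.}
\end{aligned}
\end{equation}
Let $A^+$ be obtained from $A$ by writing $y$ at $(r+1,c')$, and put
\[
\beta=(A,(r,c),y),\qquad \beta^+=(A^+,(r+1,c'),z).
\]
A bump $\beta$ with finite $y$ satisfies the first condition, and the
second then defines $\beta^+$. This is one step of the insertion.
Conversely, a bump $\beta^+$ determines $A$ and $y$ and satisfies the second
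condition. The first then defines $\beta$, where $c$ exists because
$A(r,c')<y$. This is the \emph{reverse step}.

\begin{lemma}\label{l:step}
If one of $\beta,\beta^+$ is a good bump, then so is the other, and their
words are equivalent. Moreover, $c'\le c$.
\end{lemma}

\begin{proof}
We have $A(r+1,c)>y$ if $\beta$ is a bump, and $A(r,c')<y$ if $\beta^+$ is.
Either inequality gives $c'\le c$, which in turn gives both inequalities.
So both triples are bumps provided that $y$ occurs in neither of the rows
$r$, $r+1$ of~$A$.

The letter $y$ is absent from one of these rows, namely that of the given
bump. Hence their common entry $e=A(r,r+1)=A(r+1,r)$ is not~$y$. If $e<y$,
then $x$, $z$ and any copy of $y$ in the two rows lie in the upper half. If
$e>y$, they all lie in the lower half. Within that half, write row $r$ as
$UxV$ and row $r+1$ as $U'zV'$. Before any reversal, the words of $\beta$
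and $\beta^+$ for that half are
\[
\cdots\,U'z\,V'\,U\,y\,x\,V\cdots
\qquad\text{and}\qquad
\cdots\,U'z\,y\,V'\,U\,x\,V\cdots .
\]
The letters of $U$ are less than $x$ and those of $V'$ are greater than
$z$, so all of them commute with~$y$. The two words are therefore
equivalent. One is alternating by hypothesis (and Lemma~\ref{l:diag}, if
the given bump is diagonal), so both are. A copy of $y$ in the two rows
would be the first letter of $V$ or the last letter of $U'$, and (W1)
forbids both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ins}]
The first step of an insertion is a bijection from pairs $(A,y)$ with
$\up(A)\,y$ alternating onto good bumps in row~$1$. Indeed, write the first
row of $A$ as $U'zV'$, where $z$ is its first entry greater than~$y$. Then
$U'zV'y\sim U'zyV'$, and (W1) again excludes $y$ from~$U'$.

By Lemma~\ref{l:step}, the subsequent steps pass through good bumps and are
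undone by the reverse steps. The displaced letters increase and come from a
fixed finite set, so we arrive at a bump of the form $(B,(r,c),\infty)$.
Conversely, reverse steps lead from any good bump of this form back to
row~$1$. By Lemma~\ref{l:diag}, such a triple is a good bump exactly when
$\up(B)$ is alternating and $(r,c)$ is a \emph{corner} of $B$, that is, a
finite entry with $\infty$ below it and to its right. So insertion of a
letter is a bijection
\[
\{(A,y):\ \up(A)\,y\text{ alternating}\}\ \longrightarrow\
\{(B,\text{ corner of }B):\ \up(B)\text{ alternating}\},
\]
with $\up(B)\sim\up(A)\,y$. The corners of $B$ are precisely the possible
places of the largest entry of a tableau in $\ShSYT'(\sh(B))$. Induction on
the length of $w$ now proves everything except the claim about descents.

Let $y_1<y_2<\cdots$ and $z_1<z_2<\cdots$ be the values carried by the
insertions of $w_t$ and $w_{t+1}$, and let $B$ be the array between these
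insertions. Row $r$ of $B$ contains $y_r$ and nothing strictly between
$y_r$ and $y_{r+1}$. Indeed, this holds just after step $r$ of the first
insertion, and its later steps erase and write only values $\ge y_{r+1}$.
Also, $z_{r+1}$ is the first entry exceeding $z_r$ in row $r$ of $B$, since
the earlier steps of the second insertion erase and write only values
$\le z_r$. Hence
\[
y_r\le z_r<\infty\ \Longrightarrow\ y_{r+1}\le z_{r+1},
\qquad\quad
z_r<y_r<\infty\ \Longrightarrow\ z_{r+1}\le y_r<y_{r+1}.
\]
By induction on $r$, the second insertion stops in a lower row than the
first if and only if $w_{t+1}<w_t$. Now apply~\eqref{e:des}.
\end{proof}

\section{Main results}\label{s:main}

Throughout this section $a$ and $b$ are fixed, and
\[
D_k=\{(i,j):\ i+j\le k,\ \text{ and }\ i>a\text{ or }j>b\}.
\]
Thus $D_k=\de_k/(b^a)$ when $k>a+b$. As in \cite{HMPSW}, the bijection is
$\vp(T)=Q(w(T))$.

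\subsection{The array is forced}
For the sake of induction, the next lemma allows every $k\ge1$.

\begin{lemma}\label{l:forced}
Let $A$ be an array with $\up(A)=w(T)$ for some $T\in\SYT(D_k)$. Then
row~$r$ of the shifted tableau of $A$ consists of the letters of those
cells of $D_k$ that are $r$-th from the top of their column.
\end{lemma}

\begin{proof}
We may assume that $D_k$ is nonempty. The top cells of its columns form two
horizontal segments, either of which may be empty:
\begin{itemize}
\item the \emph{right segment} $(1,b+1),\dots,(1,k-1)$, with letters
$p,\dots,2,1$, where $p=(k-1-b)_+$;
\item the \emph{left segment}, made of the cells $(a+1,j)\in D_k$ with
$j\le b$, whose letters exceed $p$ and decrease from left to right.
\end{itemize}
Let the first row of $A$ have $h$ finite entries. They are the letters of
the set $H$ of cells that contain $1,\dots,h$ in~$T$. As the row increases,
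$T$ has no descent smaller than $h$, so the cells of $H$ lie in distinct
columns. Also, $H$ is closed under moving up or left within $D_k$. Thus $H$
consists of top cells. We claim that it contains all of them, and it is
enough to check the right end of each segment.

If $p>0$, then $1$ is the smallest entry of $A$, so it lies in the first
row. Hence $H$ contains $(1,k-1)$, and with it the whole right segment.

Now let $v$ be the right end of the left segment, let $x$ be its letter,
and suppose $v\notin H$. Then the first row of $A$ has exactly $p$ entries
$\le x$. Since $A$ is increasing, every cell $(r,c)$ of the upper half with
$A(r,c)\le x$ satisfies
\[
r\le c\le p\qquad\text{and}\qquad r+c-1\le A(r,c)\le x.
\]
Send this cell to $(r,k-c)$. The image is a cell of $D_k$ to the right of
column $b$, and its letter is $r+c-1\le x$. This injection misses $v$, so
$\up(A)$ has fewer letters $\le x$ than $D_k$ does. This contradicts
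$\up(A)=w(T)$ and proves the claim, which is the case $r=1$ of the lemma.

Finally, $D_k\setminus H$ is $D_{k-1}$ moved down one row, with all letters
increased by~$2$. Delete the first row and column of $A$ and subtract $2$
from the other entries. Delete $H$ from $T$ and subtract $h$ from the other
entries. The lemma follows by induction on~$k$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
By Lemma~\ref{l:words} and Proposition~\ref{p:ins}, the map
$T\mapsto\bigl(A(w(T)),\vp(T)\bigr)$ is a bijection
\begin{equation}\label{e:union}
\SYT(D_k)\ \longrightarrow\ \bigsqcup_A\ \{A\}\times\ShSYT'(\sh(A))
\end{equation}
that reverses descent sets. Here $A$ runs over the arrays whose upper word
is the word of some tableau in $\SYT(D_k)$. There is at least one such
array because $\SYT(D_k)\ne\varnothing$, and at most one by
Lemma~\ref{l:forced}. Call it~$A^*$.

It remains to identify its shape. For $1\le r<k$, put $m=k-r$. Row $r$ of
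$\sh(A^*)$ has one cell for each nonempty column of $D_{m+1}$. Among the
columns $j=1,\dots,m$, the empty ones are those with $m-a<j\le b$. So the
row has length
\[
m-\min(a,\,b,\,m,\,a+b-m)_+\,.
\]
Since $\tau=\{(i,j): i\le\min(a,b),\ i\le j\le a+b-i\}$, this is also the
length of column $m$ of $\vr_k/\tau$, which is row $r$ of~$\eta$. Hence
$\sh(A^*)=\eta$. The length is positive exactly when $m>\min(a,b)$, so
$\eta$ has $k-1-\min(a,b)$ diagonal cells, and \eqref{e:count} follows.
\qed

\begin{example}
Take $k=6$ and $a=b=2$, with the tableau used as the running example
in~\cite{HMPSW}:
\[
T=\begin{ytableau}
\none&\none&1&3&11\\ \none&\none&2&6\\ 4&5&9\\ 7&10\\ 8
\end{ytableau}\qquad
\text{letters: }\begin{ytableau}
\none&\none&3&2&1\\ \none&\none&4&3\\ 7&6&5\\ 8&7\\ 9
\end{ytableau}\qquad
\vp(T)=\begin{ytableau}
1&2&4&6'&9'\\ \none&3&5&8&11'\\ \none&\none&7&10'
\end{ytableau}
\]
Here $w(T)=(1,7,5,9,8,3,6,7,2,4,3)$. The last letter is inserted along the
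bold path:
\[
\begin{matrix}
1&2&4&6&7\\ 2&3&5&8&\\ 4&5&7&9&\\ 6&8&9&&\\ 7&&&&
\end{matrix}
\qquad\xrightarrow{\ \ 3\ \ }\qquad
\begin{matrix}
1&2&\mathbf 3&6&7\\ 2&3&\mathbf 4&7&8\\ 3&4&\mathbf 5&9&\\
6&\mathbf 7&9&&\\ 7&\mathbf 8&&&
\end{matrix}
\]
The path stops at $(5,2)$, so $11'$ is recorded at $(2,5)$. The final array
is $A^*$. The rows $12367$, $3478$, $59$ of its upper half list the first,
second and third letters of the columns of~$D_6$.
\end{example}

\subsection{Proof of Theorem~\ref{t:sym}}
The function $s_D$ is the weight generating function of the semistandard
tableaux of shape~$D$. For a shifted shape, straight or skew, the
$P$-function enumerates the weakly increasing fillings by
$1'<1<2'<2<\cdots$ with no mark on the diagonal, no $i'$ repeated in a row,
and no $i$ repeated in a column.

We use the usual standardization (see \cite[\S7.19]{Sta} and \cite{Ste2}).
Semistandard tableaux of either kind correspond bijectively to pairs
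consisting of a standard tableau of that kind and a sequence
$i_1\le\dots\le i_n$ of positive integers that increases strictly at its
descents. The correspondence replaces each $t$ by $i_t$ and keeps the marks.
By Theorem~\ref{t:main}, the map
\[
(T;\ i_1,\dots,i_n)\ \longmapsto\ (\vp(T);\ M+1-i_n,\dots,M+1-i_1)
\]
is a weight-reversing bijection between the semistandard tableaux of shapes
$D_k$ and $\eta$ with entries at most~$M$.

Next, reflect $\eta$ onto $\vr_k/\tau$, replace each $i'$ by $M+1-i$ and
each $i$ by $(M+1-i)'$, and erase the marks on the diagonal. Rows and
columns trade places, as do marked and unmarked entries, and the mark of a
diagonal entry never affects the row and column conditions. So this is a
second weight-reversing bijection, and
\[
s_{D_k}(x_1,\dots,x_M)=P_\eta(x_M,\dots,x_1)=P_{\vr_k/\tau}(x_1,\dots,x_M).
\]
The theorem follows because skew Schur functions are symmetric
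\cite[Thm~7.10.2]{Sta}. \qed

\subsection{Proof of Theorem~\ref{t:random}}
Sagan's shifted hook walk \cite{Sag1} produces a uniform element of
$\ShSYT(\eta)$ from $n=O(k^2)$ random walks of $O(k)$ steps each. Mark its
off-diagonal entries by independent fair coins to obtain~$Q$. Write down
$A^*$ using Lemma~\ref{l:forced}, and undo the insertions at the places of
$n,n-1,\dots,1$ in~$Q$. Since $c'\le c$ in Lemma~\ref{l:step}, each of these
moves only up and to the right in a $k\times k$ square, and so costs $O(k)$
operations. Lemma~\ref{l:words} converts the resulting word into
$\vp^{-1}(Q)$ with $O(k^2)$ further operations. \qed

\section{Final remarks}\label{s:final}

\subsection{}
The map $\vp$ is due to \cite{HMPSW}, and so is the way
Theorems~\ref{t:random} and~\ref{t:sym} are deduced from it.
Lemma~\ref{l:words} is a case of the correspondence between skew tableaux
and reduced words of fully commutative permutations \cite{BJS,Ste1}.
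Proposition~\ref{p:ins} is not new as a statement. It is a case of the
involution Coxeter--Knuth correspondence of \cite[\S5]{HMP}, which rests on
shifted Hecke insertion \cite{PP}; see \cite[\S5.9]{HMPSW}. Our
contributions are the short verification in \S\ref{ss:ins} and the direct
proof of Lemma~\ref{l:forced}. The uniqueness in that lemma could also be
read off from DeWitt's identity, but here it is what proves the identity.

\subsection{}
Several devices in \S\ref{ss:ins} have precedents. Haiman \cite{Hai} studied
shifted insertion by doubling tableaux, a method recently extended
in~\cite{Nak}, and symmetric doubles of increasing tableaux appear
in~\cite{BS}. Following a reading word through an insertion by means of
Coxeter relations goes back to Edelman and Greene~\cite{EG}. Marberg
\cite{Mar} breaks a shifted insertion into reversible transitions between
states, and tableaux with one doubly occupied cell are studied
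in~\cite{RTY}. The argument for descents adapts the classical row bumping
lemma \cite[\S1.1]{Ful}.

\subsection{}
Another proof of DeWitt's theorem, by transition equations and pattern
avoidance, is given in~\cite{HMP}. A description of the bijection through
queer crystals, based on~\cite{CK}, appears in \cite[\S5.4]{HMPSW}.

\subsection{}
Section~\ref{s:words} does not use the rectangle, so \eqref{e:union} holds
for every shape $\de_k/\mu$. It gives $s_{\de_k/\mu}=\sum_A P_{\sh(A)}$,
which is the Schur $P$-positivity theorem of Ardila and Serrano~\cite{AS}.
We have not treated the set-valued extensions in \cite[\S4]{HMPSW}. Their
words may violate (W1), so Lemma~\ref{l:step} does not apply to them as it
stands.

\end{document}
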